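\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\mm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Isospectral Definite Lattices over Global Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

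\begin{abstract}
Let $A$ be the ring of functions regular away from one place of a global function field of odd characteristic. We show that a definite $A$-lattice of rank at most three is determined up to isometry by its theta series. There is no condition on the size of the constant field, the genus of the curve or the degree of the place. The bound on the rank is sharp: for every odd $q$ we construct counterexamples of rank four with constant field $\F_q$.
\end{abstract}

\maketitle

\section{Introduction}

Whether a definite quadratic form can be recovered from its theta series depends on its rank. Over $\Z$ the dividing line is known. Schiemann \cite{S97} showed by a computer calculation that ternary forms can be recovered, and he found a quaternary counterexample \cite{S90}, which Conway and Sloane \cite{CS} extended to a family.

Over function fields, earlier work concerns the ring $\F_q[t]$ with $q$ odd. Bureau and Morales settled the binary case in \cite{BM2}. In \cite{BM} they proved that a definite ternary lattice with successive minima $\mu_1,\mu_2,\mu_3$ is determined by its theta series, assuming $q>2+\max\{\mu_2-\mu_1,\mu_3-\mu_2\}$ when the minima alternate in parity. (The earlier thesis \cite{B} states the result for $\F_q[t]$ without this hypothesis.) Their proof rests on reduced bases, which are not available on a curve of positive genus.

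We prove that \emph{Schiemann's theorem holds over every global function field of odd characteristic}, for every choice of the infinite place (Theorem \ref{T:main}). It follows that every order in a definite quaternion algebra over such a field is determined by its theta series (Corollary \ref{C:orders}); for maximal orders of prime discriminant over $\mathbf Q$ this is a theorem of Goren and Love \cite{GL}. We also show that, as over $\Z$, the result fails in rank four (Theorem \ref{T:four}). Our counterexamples need a curve of positive genus.

The starting point is taken from \cite{BM}, where it is derived from a theorem of Carlitz \cite{Ca}. The vectors of bounded degree carry a linear system of quadrics over $\F_q$, and the theta series gives the quadratic character of its discriminant at each rational point. We show that it gives the discriminant as a polynomial, however small $q$ is (Section \ref{S:disc}). We then rebuild the lattice from these polynomials by orthogonalizing it with respect to the generic quadric, as one does for matrix orthogonal polynomials (Section \ref{S:basis}). The one ambiguity in this process comes from isotropic lines defined over extensions of $\F_q$, and it is removed by a dimension count (Section \ref{S:lines}). A Galois descent completes the proof (Section \ref{S:equiv}).

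\section{Notation and terminology}

We fix the following data.

\begin{itemize}
\item[$k$ :] The field $\F_q$, with $q$ odd.
\item[$\Omega$ :] An algebraic closure of $k$. The Frobenius map $\sigma$ of $\Omega/k$ acts on all objects obtained by extending constants.
\item[$K$ :] The function field of a smooth, projective, geometrically connected curve $X$ of genus $g$ over $k$.
\item[$\infty$ :] A place of degree $d$, with uniformizer $\pi\in K$ and completion $K_\infty=k_\infty((\pi))$.
\item[$A$ :] The ring of functions regular outside $\infty$.
\end{itemize}
For $f\in K_\infty$ we put $\deg f=-\ord_\infty f$, and $\eps_n(f)$ is the coefficient of $\pi^{-n}$ in $f$.

A \emph{lattice} is a finitely generated $A$-module $L$ spanning a quadratic space $(V,Q)$ over $K$. It need not be free or integral. We normalize the bilinear form by $B(v,v)=Q(v)$. We write $L^\sharp$ for the dual lattice and $\fs$ for the \emph{scale}, the fractional ideal generated by $Q(L)$.

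All our lattices are \emph{definite}, that is, $V_\infty$ is anisotropic. By Springer's theorem, $V_\infty$ is then built from two anisotropic $k_\infty$-spaces $H_0,H_1$, each of dimension at most two, whose bilinear forms we denote by $(\ ,\ )$. More precisely, put $H_{m+2}=\pi^{-1}H_m$ and identify it with $H_m$. Then
\[
V_m:=\{v\in V_\infty:\deg Q(v)\le m\}=\prod_{n\le m}H_n ,
\]
and for $x\in H_m$, $y\in H_n$ we have $B(x,y)=(x,y)\pi^{-(m+n)/2}$ if $m\equiv n \pmod 2$, and $B(x,y)=0$ otherwise. We call the spaces $V_m/V_{m-1}=H_m$ the \emph{graded pieces}.

The pair $(L,V_m)$ defines a vector bundle $E_m$ on $X$, with $E_{m+2}=E_m(\infty)$. Its space of sections is $L_m=L\cap V_m$. For large $m$ we have $H^1(E_m)=0$ and $L_m/L_{m-1}=H_m$.

\begin{definition}
Two lattices are \emph{isospectral} if they have the same theta series, that is, if they represent each $a\in K$ the same number of times. As in \cite{Co,BM}, an invariant is \emph{audible} if it agrees on isospectral lattices.
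\end{definition}

Fix a non-trivial additive character $\psi$ of $k$. Let $U\subset V$ be a $k$-subspace of dimension $n$ and let $\xi:K\to k$ be $k$-linear. Suppose $\xi\circ Q$ has rank $r$ on $U$ and its non-degenerate part has determinant $\delta$. Then
\begin{equation}\label{E:gauss}
\Gamma(U,\xi):=\sum_{v\in U}\psi(\xi(Q(v)))=\pm\, q^{n-r}\Big(\sum_{a\in k}\psi(a^2)\Big)^r ,
\end{equation}
with the plus sign exactly when $\delta$ is a square. By Fourier inversion, $L$ and $L'$ are isospectral if and only if $\Gamma(L_m,\xi)=\Gamma(L'_m,\xi)$ for all $m$ and $\xi$. These sums never vanish, and $(R\perp P)_m=R_m\oplus P_m$. Hence we have \emph{cancellation}: if $R\perp P$ and $R'\perp P'$ are isospectral, and so are $R$ and $R'$, then so are $P$ and $P'$.

\begin{lemma}\label{L:faithful}
An automorphism $u$ of $L$ acting trivially on the graded pieces is the identity.
\end{lemma}

\begin{proof}
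It is unipotent on each $L_m$, hence on $V$. If $u\ne1$, the kernel and the image of $u-1$ meet in a non-zero totally isotropic subspace.
\end{proof}

\section{The genus and the theta series}

\begin{proposition}\label{P:genus}
The genus of $L$ is audible. In particular, so are $V$, the scale and the volume ideal.
\end{proposition}

\begin{proof}
For large $m$, the distribution of $\eps_m\circ Q$ on $L_m$ determines the anisotropic space $H_m$. So $V_\infty$ is audible. Let $\pp$ be a prime of $A$. For any $N$, the map $L_m\to L/\pp^NL$ is onto when $m$ is large. Hence the averages of $\psi_\pp(Q(v))$ over $L_\pp$ are audible, for all additive characters $\psi_\pp$ of $K_\pp$. These averages determine the class of $L_\pp$: their absolute values give the scales and ranks of the Jordan components, and their arguments give the determinants. This is shown by a purely local argument in the proof of \cite[Theorem 4.1]{BM}. Finally, $V$ is determined by the Hasse--Minkowski theorem.
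\end{proof}

We may therefore place isospectral lattices on the same space $V$.

\begin{proposition}\label{P:twist}
If $L$ and $L'$ are isospectral and $\fa$ is a fractional ideal, then $\fa L$ and $\fa L'$ are isospectral, and so are $\fa L^\sharp$ and $\fa L'^\sharp$.
\end{proposition}

\begin{proof}
We use the projective Weil representation of $\mathrm{SL}_2$ on the adelic Schwartz space of $V$. It commutes with the orthogonal group, and $\Theta(\phi)=\sum_{v\in V}\phi(v)$ is invariant under $\mathrm{SL}_2(K)$ \cite{W}.

Let $\mathcal N$ be the space of Schwartz functions $\phi$ on the adeles away from $\infty$ such that $\Theta(\phi\otimes\phi_\infty)=0$ for all $O(V_\infty)$-invariant $\phi_\infty$. Such $\phi_\infty$ are the Schwartz functions that depend only on $Q(v)$. So two lattices are isospectral exactly when the difference of their adelic characteristic functions lies in $\mathcal N$.

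The space $\mathcal N$ is stable under $\mathrm{SL}_2(K)$. By strong approximation and smoothness, it is stable under $\mathrm{SL}_2$ of the adeles away from $\infty$. Diagonal matrices replace $L$ by $\fa L$. The Weyl element replaces it by a fixed ideal times $L^\sharp$. The scalar factors are the same for $L$ and $L'$, because their volumes agree.
\end{proof}

The next proof is the classical argument with represented primes.

\begin{proposition}\label{P:binary}
Isospectral lattices of rank at most two are isometric.
\end{proposition}

\begin{proof}
A lattice of rank one is determined by its space and its volume. In rank two, $V$ is a line over a quadratic extension $K'/K$, and $Q$ is a multiple of the norm. Let $S$ be the set of primes where $L$ is not unimodular. Outside $S$, both lattices are fractional ideals of $K'$.

By Dirichlet's theorem for ray classes of $K'$, there is $v\in L$ such that $Q(v)$ generates $\fs$ at the primes of $S$, and $vL^{-1}$ is a single prime of $K'$ outside $S$. Let $\qq$ be the prime of $A$ below it. As $L'$ represents $Q(v)$, Witt's theorem lets us assume $v\in L'$. Let $\tau$ be the reflection fixing $v$.

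For $\pp\ne\qq$, the vector $v$ splits both $L_\pp$ and $L'_\pp$. Comparing volumes gives $L'_\pp=L_\pp=\tau L_\pp$. The only unimodular lattices at $\qq$ containing $v$ are $L_\qq$ and $\tau L_\qq$. So $L'=L$ or $L'=\tau L$.
\end{proof}

Cancellation now gives the following.

\begin{corollary}\label{C:summand}
Isospectral ternary lattices with isometric orthogonal summands of rank one are isometric.
\end{corollary}

\section{The discriminant polynomials}\label{S:disc}

From here to Theorem \ref{T:main}, $L$ and $L'$ are ternary. We regard $\Sym_\Omega(K\otimes\Omega)$ as the ring of polynomial functions of a linear form $\xi$. A finite-dimensional subspace $U$ of $V$ or $V\otimes\Omega$, with basis $(u_i)$, has the \emph{discriminant polynomial}
\[
D(U)=\det\big(\xi(B(u_i,u_j))\big).
\]
We write $F\sim G$ if $F$ and $G$ differ by a non-zero constant factor.

Let $\ev_z$ denote evaluation at $z\in X(\Omega)$. The \emph{width} of a polynomial $F$ is the degree in $a$ of $F(\xi+a\ev_z)$ for general $z$. Width is additive on products. It is positive for non-constant $F$, since the $\ev_z$ span the dual of any finite-dimensional space of functions. As $\ev_z\circ B$ has rank at most $3$, the width of $D(U)$ is at most $3$.

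Let $\infty_1,\dots,\infty_d\in X(\Omega)$ lie above $\infty$, and let $\eps_{i,n}$ be the coefficient of $\pi^{-n}$ at $\infty_i$. For $\mm\in\Z^d$, let $U_\mm$ be the space of vectors of $L\otimes\Omega$ lying in $V_{m_i}$ at $\infty_i$ for each $i$. Suppose $|\mm|=\sum m_i$ is large, and let $\mm^-$ be obtained by lowering $m_i$ by one. Then $U_\mm/U_{\mm^-}$ has dimension $\lambda=\dim_{k_\infty}H_{m_i}$, and $U_{\mm^-}$ is the radical of $\eps_{i,m_i}\circ B$ on $U_\mm$. Hence
\begin{equation}\label{E:lead}
D(U_\mm)(\xi+a\eps_{i,m_i})=c\,D(U_{\mm^-})(\xi)\,a^\lambda+\text{lower powers of }a,\qquad c\neq0 .
\end{equation}

\begin{theorem}\label{T:disc}
If $L$ and $L'$ are isospectral, then $D(U_\mm)\sim D(U'_\mm)$ whenever $|\mm|$ is large.
\end{theorem}

\begin{proof}
Put $j=(q-1)/2$ and, using bases over $k$,
\[
F_m=D(L_m)^j-D(L'_m)^j .
\]
This is a homogeneous polynomial of width at most $3j$ on the dual of $\fs_m=\{f\in\fs:\deg f\le m\}$. By \eqref{E:gauss} and Euler's criterion, it vanishes at all $k$-rational points. By unique factorization and \eqref{E:lead}, it suffices to show that $F_m=0$ for large $m$.

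For a linear form $\eta$, let $\nabla_\eta F$ be the coefficient of $a^j$ in $F(\xi+a\eta)$. These operators commute. Write $\nabla_z$ when $\eta=\ev_z$. Let $\nu(F)$ be the largest $N$ such that $\nabla_{z_1}\cdots\nabla_{z_N}F\ne0$ for some distinct points $z_i$ away from $\infty$ and $\fs$, and put $\nu(0)=-\infty$. We bound $\nu(F_m)$ from both sides.

\emph{Upper bound.} Let $J$ be the ideal generated by the $q$-th powers of the linear polynomials. In any coordinates, $J$ is spanned by the monomials having an exponent $\ge q$. Reduction modulo the relations $x^q=x$ lowers the degree of these monomials and fixes the others. Since $F_m$ is homogeneous and reduces to zero, $F_m\in J$.

As $j<q$, the $\nabla_z$ commute with multiplication by $q$-th powers. So $G=\nabla_{z_1}\cdots\nabla_{z_N}F_m$ lies in $J$. It has degree at most $2j=q-1$ in each direction $\ev_{z_i}$. Now $\fs_m$ is the space of sections of a line bundle of degree $md+O(1)$. If $N$ exceeds this degree, some of the $\ev_{z_i}$ form a basis of the dual space. In the corresponding coordinates all exponents in $G$ are less than $q$, so $G=0$. Thus
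\[
\nu(F_m)\le md+O(1).
\]

\emph{Lower bound.} On $\fs_m$, the form $\pi(z)^m\ev_z$ specializes to $\eps=\eps_{i,m}$ at $z=\infty_i$. So if $G\in\Sym(\fs_m\otimes\Omega)$ and $\nabla_\eps G\ne0$, then $\nabla_zG\neq0$ for almost all $z$. It follows that $\nu(G)\ge1+\nu(\nabla_\eps G)$.

Let $m$ be large and $\lambda=\dim H_m\in\{1,2\}$. The polynomial $D(L_m)(\xi+\sum a_i\eps_{i,m})$ has degree at most $\lambda$ in each $a_i$. In adapted bases, its coefficient of $\prod a_i^\lambda$ is $c\,D(L_{m-1})$, where $c\in k^\times$ is the determinant of the trace form of $H_m$ over $k$. The sign $c^j$ is the same for $L'$. Since $\binom{2j}{j}=\pm1$ in $k$, we get
\[
\prod_{i=1}^d\nabla_{\eps_{i,m}}^{\lambda}F_m=\pm F_{m-1}.
\]
The values of $\lambda$ alternate between $1$ and $2$, so $\nu(F_{m+2})\ge 3d+\nu(F_m)$. If $F_m\neq0$ for one large $m$, this contradicts the upper bound.
\end{proof}

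\section{Isotropic lines}\label{S:lines}

In this section and the next we assume $d=1$. After scaling $Q$, we may assume that $H=H_0$ is a plane and $H_1$ is a line. Put $D_m=D(L_m)$. Each $L_m/L_{m-1}$ is anisotropic, so induction on $m$, with leading coefficients as in \eqref{E:lead}, shows that $D_m\ne0$.

Choose $e\in H\otimes\F_{q^2}$ with $(e,e)=0$ and $(e,e^\sigma)=1$. We work over $\Omega$. For even $m$, let $E_m^+$ be the bundle between $E_{m-1}$ and $E_m$ defined by the line $\Omega e$, and put
\[
\Delta_m=D(H^0(E_m^+)).
\]
We need to understand the repeated factors of $\Delta_m$.

Let $\ell\subset V\otimes\Omega$ be an isotropic line, and let $\EE$ be $E_m$ or $E_m^+$, with $m$ even. The flag $\ell\subset\ell^\perp$ gives line bundles
\[
\EE^1=\EE\cap\ell,\qquad \EE^2=(\EE\cap\ell^\perp)/\EE^1,\qquad \EE^3=\EE/(\EE\cap\ell^\perp).
\]
Let $u\in\ell$ be non-zero and let $x\in X(\Omega)$. Let $a_x$ be the order of $u$ at $x$ as a rational section of $\EE$, and put $b_x=\min\ord_xB(u,\EE_x)$. Then $\deg\EE^1=\sum a_x$ and $\deg\EE^3=-\sum b_x$. In a local basis adapted to the flag, the Gram matrix is anti-triangular. So the discriminant divisor of $\EE$ is
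\begin{equation}\label{E:disc}
\disc\EE=2\mathfrak m+\mathfrak n ,
\end{equation}
where $\mathfrak m=\sum(b_x-a_x)x$ is the divisor of the pairing of $\EE^1$ with $\EE^3$, and $\mathfrak n$ is the divisor of the form on $\EE^2$.

The number $b_x-a_x$ vanishes where $\EE$ is unimodular, is bounded at the other finite points, and is $-m+O(1)$ at $\infty$. Therefore
\begin{equation}\label{E:middle}
\deg\EE^2=m/2+O(1),\qquad \deg \EE^1+\deg\EE^3=m+O(1),
\end{equation}
uniformly in $\ell$.

The \emph{defect} $\kappa(\ell)$ is $\deg\EE^3-\deg\EE^1$ for $\EE=E_m$. We define $\kappa^+(\ell)$ in the same way with $\EE=E_m^+$. Neither depends on $m$. The leading coefficient of $u$ at $\infty$ is isotropic, so it is a multiple of $e$ or of $e^\sigma$. On passing from $E_m$ to $E^+_m$, in the first case $b_\infty$ rises by one, and in the second $a_\infty$ drops by one. So $\kappa^+=\kappa-1$ in the first case and $\kappa^+=\kappa+1$ in the second. Frobenius exchanges the two cases.

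\begin{lemma}\label{L:pairing}
Every isotropic line has $\kappa\ge0$. Suppose infinitely many isotropic lines of defect $\kappa$ have the same fibres at $r$ points where $E_m$ is unimodular. Then $\kappa\ge2r+2$.
\end{lemma}

\begin{proof}
For distinct isotropic lines $\ell,\ell'$ we have $B(u,u')\neq0$. Put
\[
i_x=2\ord_xB(u,u')-(a_x+b_x)-(a'_x+b'_x).
\]
Then $\sum_xi_x=\kappa(\ell)+\kappa(\ell')$. Each $i_x$ is non-negative, because $\ord_xB(u,u')$ is at least $a_x+b'_x$ and at least $a'_x+b_x$. Taking $\ell'=\ell^\sigma$ gives $\kappa\ge0$. If the fibres agree at a unimodular point $x$, the identity $2B(u,u')=-Q(u-u')$ gives $i_x\ge4$.

By Hilbert reciprocity, $V$ is anisotropic at some finite prime. A modular ternary lattice is isotropic, so $E_m$ is non-modular at two points $x_1,x_2$ at least, counting $\infty$. Pass to an infinite set of lines on which $b_x-a_x$ is constant at each of these points. There $i_x$ is even.

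We claim that at $x=x_1$ or $x_2$, no three lines have $i_x=0$ pairwise. Otherwise their primitive generators would span a modular lattice of rank three, whose scale contains their products with all of $(E_m)_x$. This lattice would split $(E_m)_x$ and so be equal to it, a contradiction. By Ramsey's theorem, some pair has $i_{x_1}\ge2$ and $i_{x_2}\ge2$. Hence $2\kappa\ge4r+4$.
\end{proof}

\begin{lemma}\label{L:repeated}
Suppose that for some large even $m$ the polynomial $\Delta_m$ is non-zero and has a repeated factor. Then some isotropic line has $\kappa\le1$.
\end{lemma}

\begin{proof}
Put $\EE=E_m^+$ and $U=H^0(\EE)$. Let $\xi$ be a general point of the hypersurface $\Sigma$ defined by a repeated irreducible factor, and let $W$ be the radical of $\xi\circ B$ on $U$. We claim that $W$ contains a non-zero $v$ with $Q(v)=0$.

If $W=\Omega v$, the differential of $\Delta_m$ at $\xi$ is a non-zero multiple of $\eta\mapsto\eta(Q(v))$, and it vanishes. Suppose $\dim W\ge2$. The rank is constant on $\Sigma$ near $\xi$, so every tangent vector $\eta$ to $\Sigma$ kills $Q(W)$. Then $Q|_W$ takes values in an $\Omega$-line, and hence has a non-trivial zero. This proves the claim.

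Stratify the non-zero isotropic vectors $v\in U$ into finitely many irreducible locally closed sets $Y$, on each of which $\kappa=\kappa(\ell_v)$, $h=\dim(U\cap\ell_v)$ and $\dim B(v,U)$ are constant. Here $\ell_v$ is the line through $v$. For a given $v$, membership in the radical imposes $\dim B(v,U)$ linear conditions on $\xi$. By the claim, the pairs $(\xi,v)$ with $v$ isotropic and in the radical form a set of dimension at least $\dim\Sigma+1$. So some stratum has $\dim Y\ge\dim B(v,U)$.

Put $r=\dim Y-h$. By \eqref{E:middle}, $H^1(\EE^2)=0$. Hence
\begin{align*}
\dim B(v,U)&=\dim U-\dim(U\cap\ell_v^\perp)\\
&\ge\chi(\EE^1)+\chi(\EE^3)-h=\kappa^++h-2h^1(\EE^1),
\end{align*}
and so $r\ge\kappa-1-2h^1(\EE^1)$.

We also have $\kappa\ge2r$. This is clear if $r\le0$. Otherwise prescribe the fibre of $\ell_v$ at $r-1$ general points to be that of a given member of $Y$. Each fibre moves on a conic, so the resulting subset of $Y$ has dimension at least $h+1$. It therefore involves infinitely many lines, and Lemma \ref{L:pairing} applies.

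Since $\EE^1$ has a section, $h^1(\EE^1)\le g$, and the two inequalities give $\kappa\le4g+2$. Then \eqref{E:middle} gives $\deg\EE^1=m/2+O(1)$, so in fact $h^1(\EE^1)=0$. Thus $\kappa-1\le r\le\kappa/2$. Either $\kappa\le1$, as required, or $\kappa=2$ and $r=1$.

In the second case, choose a curve in $Y$ along which $\ell_v$ varies, and let $T$ be its smooth complete model. The lines define a saturated invertible subsheaf $\mathcal L$ of the pull-back of $E_m$ to $X\times T$. Suppose $\mathcal L$ is a subbundle. Then the maps from $T$ to the projectivized fibres of $E_m$ all have the same positive degree. At $\infty$, the image lies in a pair of lines, so it passes through their common point $V_{m-1}/V_{m-2}$. This is impossible, because an isotropic vector in $V_{m-1}$ lies in $V_{m-2}$.

So the inclusion of $\mathcal L$ vanishes at some point $(x,t)$. The line $\ell_t$ then meets $E_m$ in a bundle of larger degree than the general line does. By semicontinuity, the same holds weakly for its intersection with the dual of $E_m$, which is the dual of $E_m/(E_m\cap\ell_t^\perp)$. Hence $\kappa(\ell_t)\le1$.
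\end{proof}

In the next statement, $e$ may be chosen independently for the two lattices.

\begin{proposition}\label{P:flip}
Let $L$ and $L'$ be in the same genus, and let $m$ be large and even. Suppose $\Delta_m=F^2C\neq0$ and $\Delta'_m\sim(F^\sigma)^2C$, with $F$ non-constant. Then $\Delta'_m\sim\Delta_m^\sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:repeated}, after applying $\sigma$ if necessary, some line $\ell$ has $\kappa^+\le0$. Put $\EE=E_m^+$. The three bundles $\EE^i$ have degree $m/2+O(1)$. So $H^0(\EE)$ is filtered with quotients $H^0(\EE^i)$, and its Gram matrix is block anti-triangular. If $\kappa^+<0$ its determinant would vanish. Hence $\kappa^+=0$ and
\[
\Delta_m\sim\Phi^2\Psi ,
\]
where $\Phi$ is the determinant of the pairing of $H^0(\EE^1)$ with $H^0(\EE^3)$, and $\Psi=D(H^0(\EE^2))$. Both have width one, so both are irreducible. Likewise $\Delta'_m\sim\Phi'^2\Psi'$. The hypothesis now says that $\Phi'\sim\Phi^\sigma$ and $\Psi'\sim\Psi$.

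For a polynomial $G$, let $W$ be the smallest space of functions with $G\in\Sym W$. Let $\dv G$ be the pointwise minimum of the divisors of the non-zero elements of $W$. We claim that $\dv\Phi=\mathfrak m$ and $\dv\Psi=\mathfrak n$, in the notation of \eqref{E:disc}.

Clearly $\dv\Phi\ge\mathfrak m$. Take the derivative of $\Phi$ along the functional giving the coefficient of order $\mathfrak m_x$ at $x$. It is, up to a constant, the analogous determinant for $\EE^1(-x)$ and $\EE^3(-x)$. A determinant $\det\xi(f_if'_j)$ formed from two linearly independent families is non-zero, as one sees by taking for $\xi$ a sum of general evaluations. So equality holds at each $x$. The proof for $\Psi$ is the same.

The divisor $\disc\EE$ is $\sigma$-invariant and is the same for $L'$. By \eqref{E:disc},
\[
2\dv\Phi+\dv\Psi=\disc\EE=2(\dv\Phi)^\sigma+\dv\Psi .
\]
So $\dv\Phi$ is $\sigma$-invariant, and hence so is $\dv\Psi$. Now $\EE^2$ is a lattice in the space $\ell^\perp/\ell\simeq\langle-\det V\rangle$, which is defined over $K$, and it is determined by $\mathfrak n$. Therefore $\Psi^\sigma\sim\Psi$, and $\Delta'_m\sim(\Phi^\sigma)^2\Psi^\sigma$.
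\end{proof}

\section{The generic orthogonal basis}\label{S:basis}

We keep the hypotheses of Section \ref{S:lines}. The generic linear form on $\fs$ is $\xi=\sum\xi_n\eps_n$, where $n$ runs over the degrees of the non-zero elements of $\fs$ and the $\xi_n$ are indeterminates. Let $\FF$ be the field they generate over $k$. Put $\FF_m=k(\xi_n:n\le m)$ and $\partial_n=\partial/\partial\xi_n$. The form
\[
\langle u,v\rangle=\xi(B(u,v))
\]
on $L\otimes\FF$ is non-degenerate on each $L_m\otimes\FF$. All indices $m$ below are large.

For $x\in H_m$, let $s_mx\in L_m\otimes\FF$ be the unique lift of $x$ with $\langle s_mx,L_{m-1}\rangle=0$. Define linear maps $S_m:H_m\to H_m$ and $\theta_m:H_m\to H_{m-1}$, with coefficients in $\FF$, by
\[
(S_mx,y)=\langle s_mx,s_my\rangle,\qquad s_mx\equiv x+\theta_mx \pmod{V_{m-2}} .
\]
Both $s_m$ and $S_m-\xi_m$ are defined over $\FF_{m-1}$, and $\det S_m\sim D_m/D_{m-1}$. By Cramer's rule, the entries of $\theta_m$ are homogeneous of degree zero, with denominators dividing $D_{m-1}$.

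Note that $\partial_ns_mx\in L_{m-1}\otimes\FF$. Differentiating $\langle s_mx,s_my\rangle$, and the relation $\langle s_{m+1}x,L_m\rangle=0$, we get
\begin{align}
\eps_nB(s_mx,s_my)&=((\partial_nS_m)x,y),\label{E:d1}\\
\eps_nB(s_{m+1}x,s_my)&=-(S_m(\partial_n\theta_{m+1})x,y).\label{E:d2}
\end{align}
So $S_m$ and $\theta_{m+1}$ determine these values of $B$. Below, a star denotes the adjoint for $(\ ,\ )$, and we use the identification $H_{m+1}=H_{m-1}$.

\begin{lemma}\label{L:step}
There are linear maps $t_m$, $T_0$, $T_1$ and $b_m:H_{m+1}\to H_m$, defined over $\FF_{m-1}$, such that
\begin{align}
s_{m+1}&=t_m-\xi_ms_{m-1}S_{m-1}^{-1}-s_mS_m^{-1}b_m,\label{E:s}\\
S_{m+1}&=\xi_{m+1}+T_0+\xi_mT_1-\xi_m^2S_{m-1}^{-1}-b_m^*S_m^{-1}b_m,\label{E:S}\\
\theta_{m+1}+\theta_m^*&=-S_m^{-1}b_m.\label{E:theta}
\end{align}
\end{lemma}

\begin{proof}
Lift $x\in H_{m+1}$ to $L_{m+1}$. Its product with $v\in L_{m-1}$ is $\xi_m(x,v_0)$ plus an element of $\FF_{m-1}$, where $v_0$ is the class of $v$ in $H_{m-1}$. Correct the lift by an element of $L_{m-1}\otimes\FF_{m-1}$ so as to remove the second term. Then correct it by an element of $s_m(H_m\otimes\FF_{m-1})$, so that the result $t_mx$ satisfies $\eps_mB(t_mx,s_my)=0$ for all $y$.

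Now $\langle t_mx,s_my\rangle$ lies in $\FF_{m-1}$; call it $(b_mx,y)$. Projecting $t_mx$ orthogonally away from $L_m$ gives \eqref{E:s}, and taking norms gives \eqref{E:S}. Finally, $\eps_mB(s_{m+1}x,s_my)$ equals $((\theta_{m+1}+\theta_m^*)x,y)$ by definition, and equals $-(S_m^{-1}b_mx,y)$ by \eqref{E:s}.
\end{proof}

For even $m$ put $\alpha_m=(S_me,e)$ and $\beta_m=(S_me,e^\sigma)$. Then $S_me=\beta_me+\alpha_me^\sigma$ and
\[
\det S_m=\beta_m^2-\alpha_m\alpha_m^\sigma .
\]
Neither $\alpha_m$ nor $\beta_m-\xi_m$ involves $\xi_m$. In particular, $S_m$ is scalar or has distinct eigenvalues. For every $m$, one of $H_m$ and $H_{m+1}$ is a line, so we may view $b_m$ as a vector of the anisotropic plane $H\otimes\FF$.

\begin{lemma}\label{L:descend}
The maps $S_m$, $S_{m+1}$ and $b_{m+1}$ determine $b_m$. If $b_{m+1}=0$, then $b_m=0$.
\end{lemma}

\begin{proof}
Regard everything as a rational function of $\xi_m$. Over the algebraic closure of $\FF_{m-1}$ we have $S_m^{-1}=\sum\Pi/(\xi_m-\rho)$, where the $\Pi$ are orthogonal projectors. By \eqref{E:s} and \eqref{E:S}, the poles of $s_{m+1}$ and $S_{m+1}$ are simple. By \eqref{E:theta}, used for $m$ and $m+1$,
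\[
b_{m+1}=-S_{m+1}\theta_{m+2}+S_{m+1}\theta_m+S_{m+1}b_m^*S_m^{-1}.
\]
Let $\tilde x=x+x_1+\cdots\in L_{m+2}$ be a lift of $x$, with $x_1\in H_{m+1}$. Then
\[
(S_{m+1}\theta_{m+2}x,y)=(S_{m+1}x_1,y)-\langle\tilde x,s_{m+1}y\rangle .
\]
So only the last of the three terms can have a double pole.

Put $c=\Pi b_m$. At $\xi_m=\rho$, the residue of $S_{m+1}$ is $-c^*c$, and the coefficient of the double pole of $b_{m+1}$ is $-c^*cc^*=-\mathrm{tr}(c^*c)\,c^*$. The trace vanishes only if $c=0$. Indeed, either $\Pi=1$ and $c$ lies in $H\otimes\FF$, or $c$ lies on a non-isotropic line. So the data determine each $c$, and hence $b_m=\sum c$. If $b_{m+1}=0$, each $c$ vanishes.
\end{proof}

\begin{lemma}\label{L:tools}
\begin{enumerate}
\item An element of $\FF$, homogeneous of degree zero, whose denominator divides $D_m$ for all large $m$, is constant.
\item For any large $m_0$, the spaces $s_m(H_m)$ with $m>m_0$ generate $L\otimes\FF$ over $A\otimes\FF$.
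\item Let $M,M'$ be definite lattices. Suppose an isometry $M\otimes\FF\to M'\otimes\FF$ acts on the graded pieces by maps defined over $k$. Then there is an isometry $M\to M'$ with the same action.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P$ be the denominator. Take $m$ even and so large that $P$ involves neither $\xi_m$ nor $\xi_{m-1}$. Then $G=D_m/P$ is quadratic in $\xi_m$, and its leading coefficient has degree one in $\xi_{m-1}$. Expanding at $z=\infty$, we have $\pi(z)^m\ev_z=\eps_m+\pi(z)\eps_{m-1}+\cdots$. So $a^3\pi(z)$ has a non-zero coefficient in $G(\xi+a\pi(z)^m\ev_z)$, and $G$ has width at least $3$. Hence $P$ has width $0$.

(2) The module they generate contains the orthogonal complement of $L_{m_0}\otimes\FF$ for $\langle\ ,\ \rangle$. Its own orthogonal is thus an $A\otimes\FF$-submodule of $L_{m_0}\otimes\FF$. Being finite-dimensional and torsion-free, it is zero. As $L_{m_0}\otimes\FF$ is non-degenerate, the assertion follows.

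(3) The isometry and its inverse are defined over a polynomial ring in finitely many $\xi_n$ with one element inverted. Specialize at a point of odd degree over $k$. Over its residue field the lattices are still definite. By Lemma \ref{L:faithful}, the specialized isometry is the only one with the given action, so it is Galois invariant.
\end{proof}

Call $L$ \emph{split} if $L=R\perp P$, where $R$ has rank one and its non-zero values have odd degree. The non-zero values of $P$ then have even degree.

\begin{theorem}\label{T:torelli}
Let $d=1$. Suppose $L$ and $L'$ are in the same genus and $D_m\sim D'_m$ for large $m$. Then either $L\simeq L'$, or both lattices are split and $R\simeq R'$.
\end{theorem}

\begin{proof}
Identify $V_\infty$ with $V'_\infty$. The determinants $\det S_m$ and $\det S'_m$ are proportional and monic in $\xi_m$, so they are equal. Thus $S_m=S'_m$ for odd $m$. For even $m$ we get
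\begin{equation}\label{E:even}
\beta_m=\beta'_m,\qquad\alpha_m\alpha_m^\sigma=\alpha'_m\alpha_m'^\sigma,\qquad b_m^*S_m^{-1}b_m=b_m'^*S_m'^{-1}b'_m .
\end{equation}
The last equation compares the parts of \eqref{E:S} that vanish at $\xi_m=\infty$. Its leading term shows that $b_m=0$ if and only if $b'_m=0$. By Lemma \ref{L:descend} there are two cases.

\subsubsection*{The case $b_m=b'_m=0$ for all large $m$}
By \eqref{E:theta}, $\theta_{m+1}=-\theta_m^*$. So $\theta_m$ is constant, by Lemma \ref{L:tools}(1). By \eqref{E:d2}, $s_m(H_m)$ and $s_{m+1}(H_{m+1})$ are orthogonal for $B$. Hence the $s_m(H_m)$ with $m$ odd lie on one line over the fraction field of $K\otimes\FF$, and those with $m$ even lie in the orthogonal plane. By Lemma \ref{L:tools}(2), the reflection in this plane preserves $L\otimes\FF$. By Lemma \ref{L:tools}(3), $L$ has an automorphism acting as $1$ on $H_0$ and $-1$ on $H_1$. It is an involution by Lemma \ref{L:faithful}, so $L$ is split. The same holds for $L'$.

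For odd $m$, the vectors $s_mx$ generate $R\otimes\FF$, and $Q(s_mx)=Q(s'_mx)$ by \eqref{E:d1}. So each map $s_mx\mapsto s'_mx$ defines an isometry of lines. These isometries agree up to sign, and the leading coefficients show that they are equal. Lemma \ref{L:tools}(3) gives $R\simeq R'$.

\subsubsection*{The case $b_m\ne0$, $b'_m\ne0$ for all large $m$}
For even $m$, formula \eqref{E:S} shows that $\alpha_m$ has a pole in $\xi_{m-1}$, because $b_{m-1}$ is defined over $\FF$ and so $b_{m-1}e\neq0$. In particular $\alpha_m\ne0$.

\emph{Step 1: $\alpha'_m\sim\alpha_m$ or $\alpha'_m\sim\alpha_m^\sigma$.} Drop the index $m$ and write $b_m=ue+u^\sigma e^\sigma$. Up to a fixed constant,
\[
b_m^*S_m^{-1}b_m=\frac{2\beta uu^\sigma-\alpha u^2-(\alpha u^2)^\sigma}{\beta^2-\alpha\alpha^\sigma}.
\]
Only $\beta$ involves $\xi_m$. So \eqref{E:even} shows that $\alpha u^2$ and $\alpha'u'^2$ have the same trace and the same norm. Interchanging $e$ and $e^\sigma$ for $L'$ if necessary, we may assume they are equal.

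Then $\alpha/\alpha'=(F/F')^2$, with $F,F'$ coprime polynomials over $\F_{q^2}$. Taking norms gives $FF^\sigma\sim F'F'^\sigma$, so $F'\sim F^\sigma$. Since $\Delta_m\sim D_{m-1}\alpha$ and $\Delta'_m\sim D_{m-1}\alpha'$, we have $\Delta_m=F^2C$ and $\Delta'_m\sim(F^\sigma)^2C$ for a polynomial $C$. If $F$ is constant, then $\alpha'\sim\alpha$. Otherwise Proposition \ref{P:flip} gives $\alpha'\sim\alpha^\sigma$.

\emph{Step 2: we may assume $S_m=S'_m$ and $b_m=b'_m$ for all large $m$.} Let $m$ be even. By Step 1 and \eqref{E:even}, $S'_m=\gamma^{-1}S_m\gamma$ for some $\gamma\in O(H\otimes\Omega)$. Compare residues in $\xi_{m-1}$, using \eqref{E:S}. This gives $\gamma b'_{m-1}=\pm b_{m-1}$ as vectors, and we choose the sign of $\gamma$ to get the plus sign. Expanding in a $k$-basis of $\FF$, we see that $\gamma$ maps a non-zero vector of $H$ into $H$. That vector is anisotropic, so $\gamma\in O(H)$.

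The group $O(H)$ is finite, so one $\gamma$ serves for infinitely many $m$. Use it to change the identification of $V_\infty$ with $V'_\infty$. By \eqref{E:S}, $S_m$ determines $S_{m-2}$. So $S_m=S'_m$ for all large $m$, and then $b_m=b'_m$ by Lemma \ref{L:descend}.

\emph{Step 3: the isometry.} By \eqref{E:theta}, $\theta_{m+1}-\theta'_{m+1}=-(\theta_m-\theta'_m)^*$. So these differences are constant, by Lemma \ref{L:tools}(1). Let $\phi_m$ be the $\FF((\pi))$-linear map with $\phi_ms_m=s'_m$ and $\phi_ms_{m+1}=s'_{m+1}$. By \eqref{E:d1} and \eqref{E:d2} it is an isometry. It acts trivially on the graded pieces.

Thus $\rho=\phi_{m-1}^{-1}\phi_m$ is a rotation fixing $s_m(H_m)$. If $m$ is even, it fixes a non-degenerate plane, so $\rho=1$. Let $m$ be odd. By \eqref{E:s},
\[
\partial_ms_{m+1}=-s_{m-1}S_{m-1}^{-1}+s_mS_m^{-2}b_m .
\]
Apply $\partial_m$ to $Q(s_{m+1}e)=Q(s'_{m+1}e)$. The terms involving $s_m$ and $s'_m$ agree, so
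\[
B\big((\rho-1)s_{m+1}e,\ s_{m-1}S_{m-1}^{-1}e\big)=0 .
\]
The plane orthogonal to $s_m(H_m)$ has two isotropic lines, with leading coefficients $e$ and $e^\sigma$. If $\rho\ne1$, it acts on them by $(1+\tau\pi^i+\cdots)^{\pm1}$, with $\tau\neq0$ and $i\ge1$. The coefficient of $\pi^{i-m}$ in the last display is then
\[
\tau\,(e,S_{m-1}^{-1}e)=-\tau\alpha_{m-1}/\det S_{m-1}\neq0 ,
\]
a contradiction.

So all the $\phi_m$ are equal. By Lemma \ref{L:tools}(2) they map $L\otimes\FF$ onto $L'\otimes\FF$, and Lemma \ref{L:tools}(3) gives $L\simeq L'$.
\end{proof}

\section{Equivalence}\label{S:equiv}

We return to a place $\infty$ of arbitrary degree.

\begin{theorem}\label{T:main}
Let $K$ be a global function field of odd characteristic, and let $A$ be the ring of functions regular outside a place $\infty$. Then isospectral definite $A$-lattices of rank at most three are isometric.
\end{theorem}

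\begin{proof}
By Propositions \ref{P:genus} and \ref{P:binary}, we may assume that $L$ and $L'$ are ternary lattices in the same genus, on the same space. Scale $Q$ so that $\dim H_0=2$. Put $M=L\otimes k_\infty$ and $M'=L'\otimes k_\infty$.

The field $Kk_\infty$ has $d$ places $\infty_i$ above $\infty$. Each has degree one and completion $K_\infty$, so $V$ is anisotropic at each. Imposing the condition $v\in V_0$ at $\infty_2,\dots,\infty_d$ turns $M$ into a definite lattice over the ring of functions regular outside $\infty_1$. This lattice has the same automorphisms as $M$, and its discriminant polynomials are the $D(U_{(m,0,\dots,0)})$. So Theorems \ref{T:disc} and \ref{T:torelli} apply. They show that either $M\simeq M'$, or
\[
M=R\perp P,\qquad M'=R'\perp P',\qquad R\simeq R',
\]
where $R$ has rank one and values of odd degree at $\infty_1$.

\subsubsection*{The split case}
The reflection with axis $R$ acts by scalars on the graded pieces at $\infty_1$. By Lemma \ref{L:faithful}, it is central in $O(M)$, and $R$ is the only orthogonal summand of rank one with values of odd degree at $\infty_1$. The same holds for $R'$. Since $R^\sigma\simeq R'^\sigma$, we have $R^\sigma=R$ if and only if $R'^\sigma=R'$.

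Suppose both are $\sigma$-stable. Then the splittings descend to $L$ and $L'$. The Gauss sums of the summand of rank one are the products
\[
\prod_{n\le m,\ n\ \mathrm{odd}}\Gamma(L_n,\xi)/\Gamma(L_{n-1},\xi),
\]
so they are audible. Proposition \ref{P:binary} and Corollary \ref{C:summand} give $L\simeq L'$.

Suppose neither is stable. Distinct commuting reflections have orthogonal axes, so $M=R\perp R^\sigma\perp R_3$ and $M'=R'\perp R'^\sigma\perp R'_3$. The last summands span isometric spaces and have the same volume. So $M\simeq M'$, and we are in the next case.

\subsubsection*{The case $M\simeq M'$}
Choose a proper isometry $\phi:M\to M'$, and put $G=SO(M)$ and $\gamma=\phi^{-1}\phi^\sigma\in G$. Then $\gamma\gamma^\sigma\cdots\gamma^{\sigma^{d-1}}=1$. We are done if $\gamma=1$. By Corollary \ref{C:summand}, we are also done if $\gamma$ fixes pointwise a $\sigma$-stable orthogonal summand of rank one.

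By Lemma \ref{L:faithful}, $G$ embeds in $O(H_0)$, a dihedral group of order $2(q^d+1)$. So $G$ is cyclic or dihedral, of order prime to $q$. In particular, the axis of each non-trivial element of $G$ is an orthogonal summand of $M$.

If $G$ is cyclic and non-trivial, its axis is $\sigma$-stable, and we are done.

Suppose $G$ is dihedral of order at least $6$, with cyclic subgroup $C$ of index two. The axis of $C$ is $\sigma$-stable. The orthogonal plane is defined over $K$. It is isotropic over $K\Omega$, since the eigenvectors of a generator of $C$ in it are isotropic. So it is isotropic over $K\F_{q^2}$. It is anisotropic over $Kk_\infty$, and hence $d$ is odd. The relation for $\gamma$, read in $G/C$, gives $\gamma\in C$, and we are done.

It remains to treat the four-group. Then $M=R_1\perp R_2\perp R_3$, and $\sigma$ permutes the three axes. If it fixes them all, we are done. If it permutes them cyclically, the map $h\mapsto h^{-1}h^\sigma$ is a bijection of $G$, and replacing $\phi$ by a suitable $\phi h$ makes $\gamma=1$. So we may suppose that $\sigma$ exchanges $R_2$ and $R_3$, and that $\gamma$ acts by $-1$ on $R_1$ and by opposite signs on $R_2$ and $R_3$. We show that this contradicts isospectrality.

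Over $k_\infty$, the bundle $E_0$ is a sum of three line bundles. The first is defined over $k$, and the other two have equal degrees. Replacing $E_0$ by its dual if necessary, we may assume that the first has maximal degree. Twist by a line bundle on $X$ so that the first summand becomes trivial. Let $U$ be the space of sections over $k$, and let $U'$ be the corresponding space for $L'$. Then $U$ has the form $(\fa L)_m$ or $(\fa L^\sharp)_m$. By Proposition \ref{P:twist}, $U$ and $U'$ have the same Gauss sums.

We have $U=U_1\perp U_2$, with $\dim U_1=1$ and $\dim U_2\in\{0,2\}$, and likewise for $U'$. Over $k_\infty$, $\phi$ maps $U_i$ isometrically to $U'_i$. If $U_i\ne0$, the determinant $\delta$ of this map satisfies $\delta^\sigma=-\delta$, so $\delta^2$ is a non-square in $k$. By \eqref{E:gauss}, it is enough to find $\xi$ such that $\xi\circ Q$ is non-degenerate on one non-zero $U_i$ and zero on the other. The two Gauss sums then have opposite signs.

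If $U_2=0$, such a $\xi$ clearly exists. Otherwise $Q(U)$ is not contained in a $k$-line, since ternary forms over $k$ are isotropic. So some $\xi$ kills $Q(U_1)$ but not $Q(U_2)$. The space $U_2\otimes k_\infty$ is the orthogonal sum of two lines exchanged by $\sigma$, so $\xi\circ Q$ is non-degenerate on $U_2$. This completes the proof.
\end{proof}

\begin{corollary}\label{C:orders}
Let $\mathcal O$ and $\mathcal O'$ be $A$-orders in quaternion algebras over $K$ ramified at $\infty$. If they have the same number of elements of each reduced norm, they are isomorphic as $A$-algebras.
\end{corollary}

\begin{proof}
Since $2$ is a unit, $\mathcal O=A\perp\mathcal O^0$, where $\mathcal O^0$ is the lattice of elements of trace zero. By cancellation and Theorem \ref{T:main}, $\mathcal O^0\simeq\mathcal O'^0$. Up to sign, an isometry between spaces of pure quaternions is the restriction of an isomorphism of algebras.
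\end{proof}

\section{Quaternary lattices}\label{S:four}

As in \cite{CS}, the lattices below are related by a bijection that is piecewise an isometry. Here the isometries come from the roots of unity in the constant extension. Put $K_2=K\otimes\F_{q^2}$ and $A_2=A\otimes\F_{q^2}$, and let $N:K_2\to K$ be the norm.

\begin{theorem}\label{T:four}
Suppose that $d$ is odd, that $A$ has a prime $\pp$ of degree one, and that $\sigma$ acts non-trivially on the ideal class group of $A_2$. Then there are infinitely many pairs of isospectral, non-isometric definite quaternary $A$-lattices, even up to scaling.
\end{theorem}

\begin{proof}
Choose an ideal $\fa$ of $A_2$, prime to $\pp$, whose class is not fixed by $\sigma$. For $x\in\fa$, write $x(\pp)$ for its residue in $A_2/\pp A_2=\F_{q^2}$. Let $c\in A$ have odd degree. As $d$ is odd, the form $Q(x,y)=N(x)+cN(y)$ on $K_2\oplus K_2$ is definite. Put
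\begin{align*}
L&=\{(x,y)\in\fa\oplus\fa:\ x(\pp)=y(\pp)\},\\
L'&=\{(x,y)\in\fa\oplus\fa:\ x(\pp)=y(\pp)^q\}.
\end{align*}
Let $\zeta(y)=y(\pp)^{q-1}$ if $y(\pp)\ne0$, and $\zeta(y)=1$ otherwise. This is a constant of norm one. The map $(x,y)\mapsto(x,\zeta(y)y)$ is an involution of $\fa\oplus\fa$. It preserves $Q$ and exchanges $L$ and $L'$. So the two lattices are isospectral.

Now let $\deg c$ be large. For a suitable $m$, both $L_m$ and $L'_m$ span $K_2\oplus0$. An isometry $L\to L'$ therefore preserves both summands $K_2$. On each of them it preserves the projection of the lattices, which is $\fa$.

An isometry of $(K_2,N)$ has the form $x\mapsto ux$ or $x\mapsto ux^\sigma$. By the choice of $\fa$, only those of the first kind with $u\in A_2^\times=\F_{q^2}^\times$ can preserve $\fa$. So the image of $L$ is stable under multiplication by $\F_{q^2}$, whereas $L'$ is not. Hence $L\not\simeq L'$.

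Finally, as $\deg c$ grows, the scales stay in a finite set while the volumes do not.
\end{proof}

The hypothesis on the class group holds whenever $g\ge1$ and $q\ge5$. Indeed, the group of $\F_{q^2}$-points of the Jacobian embeds in the class group of $A_2$. By the Riemann hypothesis for $X$, the subgroup of $\F_q$-points has index at least $(\sqrt q-1)^{2g}>1$ in it.

For every odd $q$, including $q=3$, all the hypotheses hold for the ring $A=\F_q[x,y]/(y^2-x^3+x)$. Here the index is the number of rational points on the quadratic twist of the curve, which is at least four.

\end{document}
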